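\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Hypothesis}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\di}{\mathfrak h}
\newcommand{\dd}{\mathsf d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nH}{\nabla_{\mathcal H}}
\newcommand{\nV}{\nabla_{\mathcal V}}

\begin{document}

\title{The optimal coefficient in the Li-Yau inequality for sub-Riemannian manifolds with Ricci lower bounds}
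\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a complete subelliptic diffusion operator satisfying the commutation hypothesis and the generalized curvature-dimension inequality CD$(\rho_1,\rho_2,\kappa,d)$ of Baudoin and Garofalo. We determine the coefficients $\alpha$ for which these assumptions imply the Li-Yau inequality $\Gamma(\ln u)\le\alpha\,\partial_t\ln u+A(1/t+\rho_1^-)$. Every $\alpha>1$ is admissible, with an explicit $A$, and the a priori regularity hypothesis on the heat semigroup made in the original theory is superfluous. The value $\alpha=1$ is not admissible, even on compact manifolds with transverse symmetries of Yang-Mills type and $\rho_1>0$. It is admissible when the symmetries commute, the torsion is parallel and the horizontal Ricci tensor is nonnegative. In particular, the Li-Yau inequality holds in its Riemannian form on all Carnot groups of step two and on all complete Sasakian manifolds with nonnegative Tanaka-Webster Ricci tensor, with a constant depending only on the rank.
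\end{abstract}

\section{Introduction}\label{S:intro}

The purpose of this paper is to decide how much of the Riemannian Li-Yau inequality survives under a sub-Riemannian Ricci lower bound. On a complete $n$-dimensional Riemannian manifold with $\Ric\ge0$, Li and Yau \cite{LY} proved that positive solutions of the heat equation satisfy
\[
|\nabla\ln u|^2\le\partial_t\ln u+\frac n{2t}.
\]
It matters that the coefficient of $\partial_t\ln u$ equals one. The inequality then reads $-\Delta\ln u\le n/2t$, it gives a Harnack inequality with the exact Gaussian exponent, and it contains the Laplacian comparison theorem as a small time limit. All three features are lost with a larger coefficient.

We work in the framework of Baudoin and Garofalo \cite{BG}. Thus $\M$ is a smooth connected manifold with a smooth measure $\mu$, and $L$ is a smooth, locally subelliptic, symmetric diffusion operator with $L1=0$ and carr\'e du champ $\Gamma$. Any two points are joined by a subunit curve, and the associated distance $\dd$ is complete. A second smooth, symmetric, nonnegative first-order form $\Gamma^Z$ is given, and
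\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

\begin{assumption}\label{A:comm}
$\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\end{assumption}

\begin{definition}
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $0<d<\infty$. The inequality \emph{CD}$(\rho_1,\rho_2,\kappa,d)$ holds if, for all $f\in C^\infty(\M)$ and $\nu>0$,
\begin{equation}\label{cd}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1d(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{definition}

We put $k=\kappa/\rho_2$ and $K=\max(-\rho_1,0)$, and write $P_t$ for the heat semigroup and $p(x,y,t)$ for its kernel. In the statements of this introduction, $u$ is either $P_tf$, with $f\ge0$ bounded and not a.e.\ zero, or the kernel $p(x_0,\cdot,t)$. For $\rho_1=0$ the Li-Yau estimate of \cite[Theorem 6.1]{BG} is
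\begin{equation}\label{BGLY}
\Gamma(\ln u)+\frac{2\rho_2}3t\,\Gamma^Z(\ln u)\le\Big(1+\frac{3k}2\Big)\partial_t\ln u+\frac d{2t}\Big(1+\frac{3k}2\Big)^2 .
\end{equation}
It is proved under two more assumptions. One is the existence of cut-off functions with small $\Gamma+\Gamma^Z$. The other is the regularity hypothesis
\begin{equation}\label{reg}
P_t1=1,\qquad\sup_{t\le T}\|\Gamma(P_tf)+\Gamma^Z(P_tf)\|_\infty<\infty\quad\text{for }f\in C_0^\infty(\M),\ T>0 .
\end{equation}
Whether \eqref{reg} follows from \eqref{cd} when $\Gamma^Z\ne0$ is left open in \cite{BG}. It is verified there for transverse symmetries of Yang-Mills type, and stochastic completeness has since been proved in other geometric settings \cite{GT,BY1}.

As for the coefficient $\alpha$ of $\partial_t\ln u$, Qian \cite{Q} studied general time weights on compact manifolds, and with power weights he obtained every $\alpha>1+k$ when $\rho_1=0$. Recently Baudoin and Yang \cite{BY} developed a curvature-free theory, which gives the inequality with \emph{some} coefficient on every Carnot group and for every H\"ormander operator on a compact manifold. They also show that $\alpha\ge1$ is always necessary. Our first result covers the whole range $\alpha>1$ and dispenses with both auxiliary assumptions.

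\begin{theorem}\label{T:A}
Assume Hypothesis \ref{A:comm} and \emph{CD}$(\rho_1,\rho_2,\kappa,d)$. Then \eqref{reg} holds. Moreover, for $1<\alpha\le5/3$, $t>0$ and $\tau=\min(t,1/K)$,
\begin{equation}\label{LYA}
\Gamma(\ln u)+\frac{(\alpha-1)\rho_2\tau}{6k+3}\,\Gamma^Z(\ln u)\le\alpha\,\partial_t\ln u+\frac{32\,d\,(1+k)^4}{(\alpha-1)^2\,\tau}.
\end{equation}
\end{theorem}

Larger values of $\alpha$ follow on multiplying the right-hand side by a constant greater than one. The natural question is then whether $\alpha=1$ can be reached. In general it cannot.

\begin{theorem}\label{T:B}
There is a sub-Riemannian structure on $\mathbb S^3\times\mathbb S^2$ with transverse symmetries of Yang-Mills type, satisfying \emph{CD}$(\frac12,\frac14,2,4)$, and a point $x_0$, such that $u=p(x_0,\cdot,t)$ satisfies
\[
\lim_{t\to0}\ t\,\sup_\M\big(\Gamma(\ln u)-\partial_t\ln u\big)=+\infty .
\]
\end{theorem}

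The obstruction comes from the variation of the torsion along geodesics. Our main result is that, when the torsion is parallel, the Riemannian form of the inequality is restored. The terminology is recalled in Section \ref{S:ex}.

\begin{theorem}\label{T:C}
Let $\M$ be a complete sub-Riemannian manifold of rank $d$ with commuting transverse symmetries and parallel torsion, and suppose that $\Ric\ge0$ on the horizontal bundle. There is a constant $N$, depending only on $d$, such that for all $t>0$
\begin{equation}\label{LYC}
\Gamma(\ln u)\le\partial_t\ln u+\frac N{2t}.
\end{equation}
Furthermore, with the vertical metric normalized by \eqref{norm} below,
\begin{equation}\label{vert}
|\nV\ln u|\le\frac Nt,\qquad\nV^2\ln u\ge-\frac N{t^2}.
\end{equation}
In particular, this holds on every Carnot group of step two, and on every complete Sasakian manifold with nonnegative Tanaka-Webster Ricci tensor.
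\end{theorem}

By \cite[Theorem C]{BY}, an inequality $\Gamma(\ln u)\le\alpha\partial_t\ln u+A(1/t+K)$ for the heat kernel passes, with the same constants, to all positive solutions on $\M\times(0,T)$. This applies to \eqref{LYC}, and to \eqref{LYA} without its vertical term. In Section \ref{S:har} we deduce from \eqref{LYC} a Harnack inequality with the exact Gaussian exponent, and the comparison theorem $L\dd^2\le2N$.

Let us indicate the sources of the arguments. The scheme with time weights in Section \ref{S:LY} is that of \cite{BBBQ}, \cite[Corollary 5.3]{BG} and \cite{Q}. What we add is a weight with a narrow peak, and an $L^2$ estimate which replaces \eqref{reg}. The mechanism behind Theorem \ref{T:B}, a geodesic which ceases to be abnormal, is that of the branching geodesics of Mietton and Rizzi \cite{MR}. The closest result is due to Rizzi and Zhang \cite{RZ}, who found a compact structure of step two with $L\dd^2$ unbounded above. This already excludes $\alpha=1$ for general structures of step two; the point of our example is that it is of Yang-Mills type with $\rho_1>0$. The proof of Theorem \ref{T:C} uses a stochastic version of the index form, built from adapted variations in the manner of Bismut \cite{Bis}. It bounds $-L\ln u$ linearly in terms of the square root of a bound for $-\nV^2\ln u$. A Fisher information argument bounds $-\nV^2\ln u$ linearly in terms of a bound for $-L\ln u$, and the two estimates close.

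We do not claim that the rate $(\alpha-1)^{-2}$ in \eqref{LYA} is optimal, and we do not compute the best $N$. Theorem \ref{T:C} does not cover noncommuting symmetries.

\section{Examples}\label{S:ex}

\subsection{Transverse symmetries with parallel torsion}\label{SS:par}

We recall the setting of \cite[Section 2.3]{BG}. Let $\Ho$ be a bracket generating distribution of rank $d$ with a metric. Suppose that $T\M=\Ho\oplus\V$, where $\V$ is spanned by an $\di$-dimensional Lie algebra of sub-Riemannian Killing fields. The canonical connection $\nabla$ makes these fields parallel, and on $\Ho$ it is the pull-back of the Levi-Civita connection of the local quotients $\M/\V$. We denote its torsion by $\mathrm T$ and its Ricci tensor by $\Ric$. The sub-Laplacian is $L=\sum_i\nabla_i\nabla_i$, the indices referring to a horizontal orthonormal frame $X_i$, and $\Gamma^Z(f)=|\nV f|^2$. Hypothesis \ref{A:comm} always holds.

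The structure is of Yang-Mills type if $\sum_i(\nabla_{X_i}\mathrm T)(X_i,\cdot)=0$ on $\Ho$. In that case, by \cite[Theorem 2.19]{BG}, CD$(\rho_1,\rho_2,\kappa,d)$ holds as soon as
\begin{equation}\label{geo}
\Ric\ge\rho_1,\qquad\frac14\sum_{i,j}(\mathrm T(X_i,X_j)f)^2\ge\rho_2\Gamma^Z(f),\qquad\sum_i|\mathrm T(X_i,\nH f)|^2\le\kappa\Gamma(f).
\end{equation}

In Theorem \ref{T:C} we assume that the Lie algebra is abelian and that $\nabla\mathrm T=0$. Both conditions hold on Carnot groups of step two, where $\Ric=0$, and on Sasakian manifolds; see \cite[Sections 2.4, 2.5]{BG}. Given a basis $Z_1,\dots,Z_\di$ of the Lie algebra, there are then parallel skew-symmetric endomorphisms $J_m$ of $\Ho$ with
\begin{equation}\label{torsion}
\nabla_i\nabla_jf-\nabla_j\nabla_if=\sum_m(J_m)_{ij}Z_mf .
\end{equation}
We write $J_z=\sum z_mJ_m$ for $z\in\R^\di$. If $J_z=0$ with $z\ne0$, then $\Ho\oplus z^\perp$ is involutive, which contradicts the bracket generating condition. Hence $\di\le d(d-1)/2$, and we may choose the basis, which we declare orthonormal, so that
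\begin{equation}\label{norm}
\la J_m,J_n\ra=\delta_{mn}.
\end{equation}
Matrices always carry the Hilbert-Schmidt product. By \eqref{geo}, $\Ric\ge0$ implies CD$(0,\frac14,\di,d)$. The Ricci identities give
\begin{equation}\label{ricci}
\nabla_{Z_m}\nH f=\nH Z_mf,\qquad\nH Lf=L\nH f-\Ric\nH f+2\sum_mJ_m\nH Z_mf .
\end{equation}
As for any parallel two-form on a Riemannian manifold, $\Ric J_m=J_m\Ric$. When $\M$ is complete the flows of the $Z_m$ are complete, preserve $\mu$, and commute with $P_t$.

\subsection{An example in which the coefficient one fails}

We use Varadhan's formula for sub-Laplacians \cite{Le,BN}:
\begin{equation}\label{var}
-4t\ln p(x_0,\cdot,t)\longrightarrow\dd(x_0,\cdot)^2\quad\text{locally uniformly as }t\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:B}]
\emph{The structure.} Let $g_0$ be the product of the unit metrics on $\mathbb S^2\times\mathbb S^2$, and let $F$ be the area form of the first factor. The Hopf fibration makes $\M=\mathbb S^3\times\mathbb S^2$ a circle bundle over $\mathbb S^2\times\mathbb S^2$, with a connection form $\vartheta$ of curvature $F$. We take $\Ho=\ker\vartheta$, and for $Z$ the generator of the circle action with $\vartheta(Z)=1$.

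Fix $o\in\mathbb S^2$ and a unit speed great circle $c$. Choose smooth functions $l,\chi$ on $\mathbb S^2$ with $l(o)=0$, $dl(o)\ne0$, $\chi\circ c=0$ on $[-1,0]$, and $\chi\circ c\ne0$ on $(0,1]$. We equip $\Ho$ with the lift of
\[
g=e^{2w}g_0,\qquad w(x_1,x_2)=\varepsilon\,l(x_1)\chi(x_2).
\]
In dimension four harmonic two-forms are conformally invariant. So $F$ is harmonic for $g$, which is the Yang-Mills condition. The second and third inequalities in \eqref{geo} hold pointwise with $\frac12e^{-4w}$ and $e^{-4w}$ in place of $\rho_2$ and $\kappa$. Thus CD$(\frac12,\frac14,2,4)$ holds if $\varepsilon\neq0$ is small.

Let $0<\delta<1$ be less than a third of the injectivity radius of $g$. On $\{o\}\times\mathbb S^2$ we have $g=g_0$ and $\nabla w=\varepsilon\chi\nabla l(o)$. Therefore $s\mapsto(o,c(s-\delta))$ is a $g$-geodesic for $0\le s\le\delta$. Let $\gamma:[0,2\delta]\to\mathbb S^2\times\mathbb S^2$ be its geodesic continuation. It does not remain in $\{o\}\times\mathbb S^2$. Otherwise it would continue along $c$, and the geodesic equation of $e^{2w}g_0$ would force the normal vector $\varepsilon\chi\nabla l(o)$ to vanish on $c((0,\delta])$. Consequently, $F(\gamma',\cdot)$ vanishes on $[0,\delta]$, but not on all of $[0,2\delta]$.

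Let $x_0$ lie over $\gamma(0)$, and let $r$ be the $g$-distance from $\gamma(0)$. Over $\{r<3\delta\}$ we trivialize the bundle by lifting the radial geodesics horizontally from $x_0$. Then $\vartheta=dz+\sigma$, where $\sigma$ is a smooth one-form with $d\sigma=F$ and $\sigma(\nabla r)=0$. If $Y$ is a Jacobi field along $\gamma$ with $Y(0)=0$, then $\frac d{ds}\sigma(Y)=F(\gamma',Y)$. Hence
\begin{equation}\label{Edef}
E(s)=\int_0^s|\sigma|^2(\gamma(s'))\,ds'\quad\text{satisfies}\quad E(\delta)=0,\quad E(2\delta)>0 .
\end{equation}

\emph{A lower barrier.} Fix $s\in[\delta,2\delta]$ and $\Lambda>E(s)$. We claim that near $x=(\gamma(s),0)$
\begin{equation}\label{barrier}
\dd(x_0,\cdot)\ge r+\frac{z^2}{2\Lambda},
\end{equation}
with equality at $x$. Let $(y_j,z_j)\to x$, and let $\gamma_j$ be the projections of unit speed minimizers from $x_0$ to these points. Their lengths $\ell_j$ tend to $s$, so $\gamma_j$ converges uniformly to the unique minimizer $\gamma|_{[0,s]}$. Since $\int|\gamma_j'-\nabla r|^2=2(\ell_j-r(y_j))$, we find
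\[
z_j^2\le\Big(\int\sigma(\gamma_j'-\nabla r)\Big)^2\le2\big(E(s)+o(1)\big)\big(\ell_j-r(y_j)\big).
\]
This proves \eqref{barrier}. Let $b$ be the square of the right-hand side of \eqref{barrier}. As $\Gamma(z)=|\sigma|^2$,
\[
Lb(x)=\Delta_gr^2(\gamma(s))+2sE'(s)/\Lambda .
\]

\emph{Conclusion.} Suppose that $-L\ln p(x_0,\cdot,t_j)\le C/t_j$ on $\M$ for some $t_j\to0$. The functions $f_j=-4t_j\ln p(x_0,\cdot,t_j)$ satisfy $Lf_j\le4C$. By \eqref{var} and \eqref{barrier}, in a chart, $f_j-b+|\cdot-x|^4$ has local minima converging to $x$. Therefore $Lb(x)\le4C$. Letting $\Lambda\downarrow E(s)$, we obtain $E'\le C'E$ on $[\delta,2\delta]$. By Gronwall's lemma this contradicts \eqref{Edef}. Since $-L\ln u=\Gamma(\ln u)-\partial_t\ln u$, the theorem follows.
\end{proof}

\section{The heat semigroup and a parabolic comparison theorem}\label{S:heat}

In this section and the next we are in the abstract setting of Theorem \ref{T:A}. By completeness, $\eta=(1-\dd(x_0,\cdot)/R)_+$ is a compactly supported element of the form domain, and $\Gamma(\eta)\le R^{-2}$ a.e. We have no information on $\Gamma^Z(\eta)$ or $L\eta$. For $f\in C_0^\infty(\M)$, subellipticity shows that $P_tf$ is smooth on $\M\times[0,\infty)$. Integrals over $\M$ are taken with respect to $\mu$.

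\begin{lemma}\label{L:max}
Let $w$ be smooth in $x$ and $C^1$ in $t$ on $\M\times[0,T]$. If $(\partial_t-L)w\le0$, $w(\cdot,0)\le0$ and $\sup_t\|w_+\|_2<\infty$, then $w\le0$.
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}\int\eta^2w_+^2\le-2\int\eta^2\Gamma(w_+)-4\int\eta w_+\Gamma(\eta,w_+)\le2R^{-2}\|w_+\|_2^2 .
\]
Integrate in $t$ and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{P:L2}
Assume \eqref{cd}, and let $f\in C_0^\infty(\M)$. Then $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded in $L^2(\M)$ on bounded time intervals, and
\begin{equation}\label{grad}
\Gamma(P_tf)+\Gamma^Z(P_tf)\le e^{2(K+\kappa)t}P_t\big(\Gamma(f)+\Gamma^Z(f)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $u=P_tf$, $a=\Gamma(u)$ and $b=\Gamma^Z(u)$. Then $\partial_ta=La-2\Gamma_2(u)$ and $\partial_tb=Lb-2\Gamma_2^Z(u)$. Put
\[
\Theta=\eta^4a^2+\eta^6ab+\eta^8b^2,\qquad\Theta_a=2\eta^4a+\eta^6b,\qquad\Theta_b=\eta^6a+2\eta^8b .
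\]
The constants below do not depend on $R\ge1$ or on $t$. Integration by parts gives
\[
\frac d{dt}\int\Theta=-\int\big(\Gamma(\Theta_a,a)+\Gamma(\Theta_b,b)\big)-2\int\big(\Theta_a\Gamma_2(u)+\Theta_b\Gamma_2^Z(u)\big).
\]
The first integrand equals
\begin{align*}
&2\eta^4\Gamma(a)+2\eta^6\Gamma(a,b)+2\eta^8\Gamma(b)+(8\eta^3a+6\eta^5b)\Gamma(\eta,a)+(6\eta^5a+16\eta^7b)\Gamma(\eta,b)\\
&\qquad\ge\tfrac12\eta^4\Gamma(a)-CR^{-2}(\eta^2a^2+\eta^6b^2).
\end{align*}
The second vanishes where $\Theta_a=0$. Elsewhere we use \eqref{cd} with $\nu=\Theta_b/\Theta_a\ge\eta^2/2$, and find that it is at least
\[
\Theta_a\big(\rho_2b-(K+2\kappa\eta^{-2})a\big)\ge\rho_2\eta^6b^2-C\eta^2a(2a+\eta^2b)\ge\tfrac12\rho_2\eta^6b^2-C\eta^2a^2 .
\]
Hence, for $R$ large,
\begin{equation}\label{cacc}
\frac d{dt}\int\Theta\le-\frac12\int\eta^4\Gamma(a)+C\int\eta^2a^2 .
\end{equation}
Now $|u|\le\|f\|_\infty$ and $|Lu|\le\|Lf\|_\infty$. Writing $a^2=a\Gamma(u)$ and integrating by parts, we obtain for any $\varepsilon>0$
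\begin{align*}
\int\eta^2a^2&=-\int u\big(\eta^2aLu+\eta^2\Gamma(u,a)+2\eta a\Gamma(u,\eta)\big)\\
&\le\frac12\int\eta^2a^2+\varepsilon\int\eta^4\Gamma(a)+C_\varepsilon\int a .
\end{align*}
Since $\int a\le\int\Gamma(f)$, the right-hand side of \eqref{cacc} is bounded by a constant. Letting $R\to\infty$ gives $\int(a^2+b^2)\le C(1+t)$.

Finally, \eqref{cd} with $\nu=1$ gives $(\partial_t-L)(a+b)\le2(K+\kappa)(a+b)$. We obtain \eqref{grad} by applying Lemma \ref{L:max} to $e^{-2(K+\kappa)t}(a+b)-P_t(\Gamma(f)+\Gamma^Z(f))$.
\end{proof}

\section{Li-Yau type estimates}\label{S:LY}

It suffices to prove our estimates for $u=P_tf+\delta$, with $0\le f\in C_0^\infty(\M)$ and $\delta>0$. Indeed, the solutions considered in the introduction are limits of these in $L^1_{\rm loc}(\M\times(0,\infty))$. By the hypoellipticity of $\partial_t-L$, the convergence is then locally uniform with all derivatives.

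\begin{proposition}\label{P:LY}
Assume Hypothesis \ref{A:comm} and \emph{CD}$(-K,\rho_2,\kappa,d)$, and fix $t>0$. There is a continuous function $\alpha(\theta)$ on $(0,1]$, with
\[
1\le\alpha(\theta)\le1+\theta(4k+2Kt),\qquad\alpha(1)=1+\tfrac32k+\tfrac23Kt,
\]
such that at time $t$
\[
\Gamma(\ln u)+\frac{2\rho_2}3\theta t\,\Gamma^Z(\ln u)\le\alpha(\theta)\,\partial_t\ln u+\frac d{2\theta^2t}\Big(1+\frac{3k}2+Kt\Big)^2 .
\]
\end{proposition}

For $K=0$ and $\theta=1$ this is \eqref{BGLY}.

\begin{proof}
Replacing $L,\Gamma^Z,K$ by $tL,t^2\Gamma^Z,Kt$, we may take the final time to be $1$. For $0\le t\le1$ put $n=1+\theta^{-2}$ and
\[
a=\theta t^2+(1-\theta)t^n,\qquad A=\int_0^ta\ \ge\frac{\theta t^3}3,\qquad m=a'+2Ka+\frac{3ka^2}{\theta t^3}.
\]
Let $\varphi=\ln u$. By Hypothesis \ref{A:comm} we have the local identities \cite[Lemma 5.1]{BG}
\[
(\partial_t-L)(u\Gamma(\varphi))=-2u\Gamma_2(\varphi),\qquad(\partial_t-L)(u\Gamma^Z(\varphi))=-2u\Gamma_2^Z(\varphi).
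\]
Consider
\[
w=a\,u\Gamma(\varphi)+2\rho_2A\,u\Gamma^Z(\varphi)-\Big(\int_0^tm\Big)Lu-\frac d8\Big(\int_0^t\frac{m^2}a\Big)u .
\]
We apply \eqref{cd} with $\nu=2\rho_2A/a$. Since $a'+2Ka+ka^2/A\le m$ and $Lu/u=L\varphi+\Gamma(\varphi)$, we find
\[
(\partial_t-L)w\le-u\Big(\frac{2a}d(L\varphi)^2+mL\varphi+\frac{dm^2}{8a}\Big)=-\frac{2a}d\,u\Big(L\varphi+\frac{dm}{4a}\Big)^2\le0 .
\]
Also $w(\cdot,0)=0$, and $w_+\le C(\Gamma(u)+\Gamma^Z(u)+|Lu|)$ is bounded in $L^2$ by Proposition \ref{P:L2}. Lemma \ref{L:max} gives $w(\cdot,1)\le0$.

It remains to evaluate the constants. We have $a(1)=1$, $\theta/3\le A(1)\le\theta$, and
\[
\alpha(\theta):=\int_0^1m=1+2KA(1)+k\theta\Big(\frac32+\frac{6\theta(1-\theta)}{1+\theta^2}+\frac32(1-\theta)^2\Big),
\]
where the last bracket is at most $7/2$. By the Cauchy-Schwarz inequality applied to the two terms of $a$,
\[
\int_0^1\frac{a'^2}a\le4\theta+(1-\theta)\frac{n^2}{n-1}\le\frac4{\theta^2}.
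\]
As $a\le t^2$, Minkowski's inequality now gives $(\int_0^1m^2/a)^{1/2}\le2/\theta+2K+3k/\theta$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
If $Kt\le1$, we may replace $K$ by $1/t$ in Proposition \ref{P:LY}. Then $\alpha(0^+)=1$ and $\alpha(1)\ge5/3$. So $\alpha=\alpha(\theta)$ for some $\theta\ge(\alpha-1)/(4k+2)$, and \eqref{LYA} follows. If $Kt>1$, we apply this case at time $1/K$ to the bounded datum $P_{t-1/K}f$.

As in \cite[Section 7]{BG}, an inequality $\Gamma(\ln u)\le\alpha\partial_t\ln u+A(1/t+K)$ integrates along subunit curves to
\begin{equation}\label{har}
u(x,s)\le u(y,t)\Big(\frac ts\Big)^{A/\alpha}\exp\Big(\frac{\alpha\,\dd(x,y)^2}{4(t-s)}+\frac{AK}\alpha(t-s)\Big),\qquad0<s<t .
\end{equation}
In particular $p(x,x,1)\le Cp(x,y,2)e^{\alpha\dd(x,y)^2/4}$. Integrating in $y$ and using $P_21\le1$, we get $\mu(B(x,R))\le C_xe^{\alpha R^2/4}$. Grigor'yan's volume test, in the form given by Sturm \cite{St}, states that the semigroup is conservative whenever $\int^\infty R\,dR/\ln\mu(B(x,R))=\infty$. Thus $P_t1=1$ (see also \cite[Theorem A]{BY}). Together with \eqref{grad}, this proves \eqref{reg}.
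\end{proof}

\section{Second derivatives estimates}\label{S:second}

From now on $\M$ is as in Theorem \ref{T:C}, normalized by \eqref{norm}. Unless otherwise stated, $C$ depends only on $d$.

\subsection{The diffusion attached to a solution}

We call a solution $u$ on $\M\times[0,T]$ \emph{regular} if $u$, $1/u$, $\nH u$, $Lu$, $Z_mu$, $\nH Z_mu$ and $Z_mZ_nu$ are bounded. For such a solution we reverse time, setting $\varphi(\cdot,s)=\ln u(\cdot,T-s)$, and write
\[
v=\nH\varphi,\quad M_{ij}=\nabla_i\nabla_j\varphi,\quad\psi_m=Z_m\varphi,\quad B_m=\nH\psi_m,\quad Q_{mn}=Z_mZ_n\varphi,\quad A=-2J_\psi .
\]
The quantities $v,\psi,B,Q$ and $\tr M=L\varphi$ are bounded. By \eqref{torsion}, $M-M^\top=J_\psi$. \emph{Throughout this section we assume that on $\M\times[0,T]$}
\begin{equation}\label{stand}
|\psi|\le\lambda\le1,\qquad Q\ge-\omega^2I .
\end{equation}
Our goal is to obtain estimates which do not depend on the size of $v$.

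Let $\mathcal L=\partial_s+L+2\nabla_v$. Differentiating $\partial_s\varphi+L\varphi+|v|^2=0$ with the help of \eqref{torsion} and \eqref{ricci}, we obtain
\begin{equation}\label{system}
\begin{aligned}
&\mathcal Lv=Av+\Ric v-2\textstyle\sum_mJ_mB_m,\qquad\mathcal L\psi=0,\qquad\mathcal LQ_{mn}=-2\la B_m,B_n\ra,\\
&\mathcal LB_n=\Ric B_n-2MB_n-2\textstyle\sum_mJ_m(\nH Q_{mn}+Q_{mn}v),\\
&\mathcal L\tr M=-2|M|^2-2\Ric(v,v)-4\textstyle\sum_m\la B_m,J_mv\ra .
\end{aligned}
\end{equation}

Let $X_s$ be the diffusion with generator $L+2v$ started at $x$, and let $\mathcal F_s$ be its filtration. This is the Doob transform of the horizontal Brownian motion. It does not explode, since $P_t1=1$, and its law at time $s$ is
\begin{equation}\label{law}
u(x,T)^{-1}p(x,y,s)u(y,T-s)\,d\mu(y).
\end{equation}
We read all tensors in a horizontal orthonormal frame which is parallel along $X$. The $J_m$ are then constant matrices, and It\^o's formula for a tensor $Y$ is $dY=\mathcal LY\,ds+\sqrt2\sum_i\nabla_iY\,d\beta^i$, with $\beta$ a Brownian motion in $\R^d$. The last equation in \eqref{system} shows that $\E\int_0^T(|M|^2+\Ric(v,v))\,ds<\infty$.

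The process $\psi$ is a bounded martingale with $d\psi_m=\sqrt2\la B_m,d\beta\ra$. Hence $\E[\int_s^T|B|^2\mid\mathcal F_s]\le\lambda^2/2$. This implies the standard BMO inequalities
\begin{equation}\label{bmo}
\E\int Y^2|B|^2ds\le\frac{\lambda^2}2\,\E\sup Y^2,\qquad\E\Big(\int Y|B|\,ds\Big)^2\le2\lambda^2\,\E\int Y^2ds,
\end{equation}
for adapted $Y\ge0$, continuous in the first case. The first follows by integrating by parts against the running maximum of $Y^2$. For the second, take $0\le\zeta\in L^2$ and $\zeta_s=\E[\zeta\mid\mathcal F_s]$. Then $\E[\zeta\int Y|B|]=\E\int\zeta_sY|B|$, and we apply Cauchy-Schwarz, the first inequality, and Doob's inequality.

For $0\le j<d$ and $\ell>0$ we introduce
\[
G_j=\sum_m(J_mA^jv)B_m^\top,\qquad H_\ell=|M|+\sum_{j<d}\ell^{j+1}|G_j| .
\]
By the Cayley-Hamilton theorem, for $|t|\le\tau$,
\begin{equation}\label{CH}
e^{tA}=\sum_{j<d}c_j(t)A^j,\qquad|c_j(t)|\le C_\tau|t|^j,\qquad|c_j(t)-t^j/j!|\le C_\tau\lambda .
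\end{equation}
Indeed, $c_j$ solves the differential equation defined by the characteristic polynomial of $A$, with $c_j^{(i)}(0)=\delta_{ij}$ for $i<d$.

\subsection{A variational inequality}

\begin{definition}
Let $0\le s_0<\tau\le T$. A \emph{test pair} on $[0,\tau]$, chosen at time $s_0$, consists of an $\mathcal F_{s_0}$-measurable, uniformly Lipschitz function $a:[0,\tau]\to\R$, and a matrix $\Omega$, such that:
\begin{itemize}
\item[(i)] $a$ is deterministic on $[0,s_0]$, and $a(\tau)=0$;
\item[(ii)] either $\Omega=0$, or $a=0$ on $[0,s_0]$ and $\Omega=-J_{\psi(s_0)}$;
\item[(iii)] $\int_0^\tau a(t)e^{-t\Omega}J_me^{tA(s_0)}dt=0$ for every $m$.
\end{itemize}
\end{definition}

Given a test pair, we define $\xi_m$, $N_{mn}$ and $\Pi$ by $\xi(0)=0$, $N(0)=0$, and
\begin{gather*}
d\xi_m=(2aJ_mv+\Omega\xi_m-\Ric\xi_m)\,ds+\sqrt2\,aJ_m\,d\beta,\\
dN_{mn}=2\Ric(\xi_m,\xi_n)\,ds,\qquad\Pi=aM+\sum_m\xi_mB_m^\top .
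\end{gather*}
The matrix $N$ is nonnegative. The drift of $|\xi|^2+\tr N$ is $4a\sum\la\xi_m,J_mv\ra+2\di a^2$, so the supremum of this process has finite moments.

\begin{lemma}\label{L:var}
For every test pair,
\begin{multline*}
-a(0)^2L\varphi(x,0)+2\,\E\int_0^\tau\Big(\big|\Pi-\tfrac12(a'I-a\Omega)\big|^2+a^2\Ric(v,v)\Big)ds\\
\le\E\int_0^\tau\Big(\frac d2a'^2+\frac{a^2}2|\Omega|^2+a^2\la\Omega,J_\psi\ra\Big)ds+\omega^2\,\E\big(|\xi|^2+\tr N\big)(\tau).
\end{multline*}
\end{lemma}

\begin{proof}
Consider
\[
\Phi=a^2\tr M+2a\sum_m\la\xi_m,B_m\ra+\sum_{m,n}\big(\la\xi_m,\xi_n\ra+N_{mn}\big)Q_{mn},
\]
and put $W=4a\sum_{m,n}\la\xi_n,J_m(\nH Q_{mn}+Q_{mn}v)\ra+2a^2\tr Q$. By \eqref{system}, the drifts of the three terms of $\Phi$ are
\begin{align*}
&2aa'\tr M-2a^2|M|^2-2a^2\Ric(v,v)-4a^2\textstyle\sum\la B_m,J_mv\ra,\\
&2\textstyle\sum\la(a'+a\Omega)\xi_m,B_m\ra-4a\sum\la\xi_m,MB_m\ra+4a^2\sum\la B_m,J_mv\ra-W,\\
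&W-2\textstyle\sum\big(\la\xi_m,\xi_n\ra+N_{mn}\big)\la B_m,B_n\ra .
\end{align*}
In the second line, the covariation of $\xi$ and $B$ contributes $4a^2\sum(J_m)_{ji}\nabla_i\nabla_j\psi_m=-2a^2\tr Q$, by \eqref{torsion} and \eqref{norm}. In the third, the terms of $W$ containing $\nH Q$ and $\tr Q$ come from the covariations of $\xi$ with $Q$ and with itself.

Since $\Omega$ is skew-symmetric, $\sum\la\Omega\xi_m,B_m\ra=-\la\Omega,\Pi\ra+\frac a2\la\Omega,J_\psi\ra$. The total drift is therefore
\[
-2|\Pi|^2+2\la a'I-a\Omega,\Pi\ra+a^2\la\Omega,J_\psi\ra-2a^2\Ric(v,v)-2\sum N_{mn}\la B_m,B_n\ra .
\]
The last term is nonpositive, and we complete the square in the first two. The process $\Phi$ is dominated by an integrable variable, so we may localize and take expectations. Finally, $\Phi(0)=a(0)^2L\varphi(x,0)$ and $\Phi(\tau)\ge-\omega^2(|\xi|^2+\tr N)(\tau)$.
\end{proof}

A priori $\xi(\tau)$ is of the size of $v$. Condition (iii) is designed to cancel it. We write $\xi=\hat\xi+e$, where
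\begin{equation}\label{hat}
\hat\xi_m(s)=2\int_{s_*}^sa(t)\,e^{(s-t)\Omega}J_m\,e^{(t-s)A(s)}v(s)\,dt,\qquad s_*=\begin{cases}0,&s<s_0,\\ \tau,&s\ge s_0.\end{cases}
\end{equation}
This process is adapted, it is continuous at $s_0$ by (iii), and it vanishes at $0$ and at $\tau$.

\begin{lemma}\label{L:track}
Let $\ell(s)=s$ for $s<s_0$, and $\ell(s)=\tau$ for $s\ge s_0$. With $C$ depending on $d$, $\tau$ and $\sup|a|$,
\[
\E\sup_{[0,\tau]}\big(|e|^2+\tr N\big)\le C+C\,\E\int_0^\tau\ell^2\big(H_\ell^2+\Ric(v,v)\big)ds .
\]
\end{lemma}

\begin{proof}
Let $b_i\in\R^\di$ have components $\nabla_i\psi_m$, and let $\partial_i$ denote differentiation in $\psi$ in the direction $b_i$. Thus
\[
\partial_ie^{hA}=-2\int_0^he^{(h-h')A}J_{b_i}e^{h'A}dh' .
\]
Fix $t$, and put $h=t-s$ and $y=e^{hA}v$. The term $Av$ in \eqref{system} cancels the derivative with respect to $h$, and $\Ric$ commutes with $A$. Hence
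\[
dy=(\Ric y+r)\,ds+\sqrt2\sum_i\sigma_i\,d\beta^i,
\]
where
\begin{align*}
\sigma_i&=e^{hA}\nabla_iv+(\partial_ie^{hA})v,\\
r&=-2e^{hA}\sum_mJ_mB_m+\sum_i\big((\partial_i^2e^{hA})v+2(\partial_ie^{hA})\nabla_iv\big).
\end{align*}
The key observation is that $J_{b_i}A^jv$ is the $i$-th column of $G_j$. By \eqref{CH}, for $|h|\le\ell$ we therefore have $|\sigma|\le CH_\ell$ and $|r|\le C|B|(1+H_\ell)$.

In \eqref{hat} the interval of integration has length at most $\ell$, and $|t-s|\le\ell$ on it. It follows that
\[
d\hat\xi_m=(2aJ_mv+\Omega\hat\xi_m+\Ric\hat\xi_m+\hat r_m)\,ds+\sqrt2\,\hat\sigma_m\,d\beta,
\]
with $|\hat\sigma|\le C\ell H_\ell$ and $|\hat r|\le C|B|(1+\ell H_\ell)$. Moreover $\sum\Ric(\hat\xi_m,\hat\xi_m)\le C\ell^2\Ric(v,v)$, because $\hat\xi_m$ is the image of $v$ under a matrix of norm at most $C\ell$ which commutes with $\Ric\ge0$. Subtracting the two equations,
\[
de_m=(\Omega e_m-\Ric e_m-2\Ric\hat\xi_m-\hat r_m)\,ds+\sqrt2\,(aJ_m-\hat\sigma_m)\,d\beta .
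\]
In the differential of $D=|e|^2+\tr N$, the Ricci terms containing $e$ cancel:
\[
dD=2\sum_m\Big(\Ric(\hat\xi_m,\hat\xi_m)-\la e_m,\hat r_m\ra+|aJ_m-\hat\sigma_m|^2\Big)ds+2\sqrt2\sum_m\la e_m,(aJ_m-\hat\sigma_m)\,d\beta\ra .
\]
We know that $\E\sup D<\infty$, since $\hat\xi$ is bounded. The Burkholder-Davis-Gundy and Young inequalities therefore give
\[
\E\sup D\le C+C\,\E\int_0^\tau\ell^2\big(H_\ell^2+\Ric(v,v)\big)ds+C\,\E\Big(\int_0^\tau|\hat r|\,ds\Big)^2 .
\]
The last term is controlled by the second inequality in \eqref{bmo}.
\end{proof}

\subsection{Interior estimates}

For an interval $I\subset[0,T]$ of length $\ell$, let $3I$ be the concentric interval of length $3\ell$, and put
\[
\mathcal X(I)=\ell\,\E\int_I\big(H_\ell^2+\Ric(v,v)\big)ds .
\]
We shall use the \emph{scaling} which replaces $L,Z_m,s$ by $\ell L,\ell Z_m,s/\ell$. It preserves the hypotheses of Theorem \ref{T:C} and \eqref{norm}. It multiplies $\lambda$, $\omega$ and $M$ by $\ell$, multiplies $G_j$ by $\ell^{j+2}$, and leaves $\mathcal X$ invariant.

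\begin{proposition}\label{P:int}
There is $\lambda_0=\lambda_0(d)\in(0,1)$ such that, if $\lambda,\omega\le\lambda_0$, then $\mathcal X(I)\le C$ for all intervals $I$ with $|I|\le1$ and $3I\subset[0,T]$.
\end{proposition}

\begin{proof}
We first show that, if $I\subset[0,T]$, $|I|\le1$, and $I'$ is the middle half of $I$, then
\begin{equation}\label{absorb}
\mathcal X(I')\le C+C\lambda_0^2\,\mathcal X(I).
\end{equation}
By scaling and the Markov property we may take $I=[0,1]$. Fix $\theta\in C_0^\infty(0,1)$ equal to one on $I'$. Let $\chi(z)=\det(zI+A(0))$, and for $q=0,\dots,d$ put
\[
b_q(s)=\theta(s)s^q/q!,\qquad a_q=\chi(\partial_s)b_q=b_q^{(d)}+O(\lambda_0).
\]
Since $\chi(-A(0))=0$, integration by parts shows that $(a_q,0)$ is a test pair on $[0,1]$ chosen at time $0$. Let $\Pi_q$ and $e_q$ be the corresponding processes. Lemmas \ref{L:var} and \ref{L:track}, together with \eqref{bmo}, give
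\begin{equation}\label{gain}
\E\int_0^1\big(|\Pi_q|^2+a_q^2\Ric(v,v)+|e_q|^2|B|^2\big)ds\le C+C\lambda_0^2\,\mathcal X(I).
\end{equation}
On the other hand, for $j<d$,
\[
\int_s^1b_q^{(d)}(t)\frac{(t-s)^j}{j!}\,dt=(-1)^{j+1}b_q^{(d-1-j)}(s).
\]
From \eqref{hat} and \eqref{CH} we thus obtain
\[
\Pi_q=b_q^{(d)}M+2\sum_{j<d}(-1)^jb_q^{(d-1-j)}G_j+O(\lambda_0H_1)+O(|e_q||B|).
\]
On $I'$ the Wronskian matrix of $b_0,\dots,b_d$ is triangular with unit diagonal, so we can solve for $M$ and the $G_j$. If $\lambda_0$ is small, we find on $I'$ that $H_1^2\le C\sum_q(|\Pi_q|^2+|e_q|^2|B|^2)$ and $a_d\ge\frac12$. With \eqref{gain}, this proves \eqref{absorb}.

We conclude by an absorption argument in the style of \cite{Si}. Let $\mathcal X^*$ be the supremum of $\mathcal X(I)$ over the intervals in the statement. It is finite, because $u$ is regular. Each quarter of such an interval is the middle half of another such interval. Hence \eqref{absorb} gives $\mathcal X^*\le C+C\lambda_0^2\mathcal X^*$, and it suffices to take $\lambda_0$ small.
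\end{proof}

\begin{proposition}\label{P:point}
There are $T_0\ge2$ and $0<\omega_0\le\lambda_0$, depending only on $d$, with the following property. If $T\ge T_0$, and \eqref{stand} holds with $\lambda=\lambda_0$ and $\omega\le\omega_0$, then
\[
-L\varphi(\cdot,0)\le C,\qquad|\psi(\cdot,0)|\le\lambda_0/2 .
\]
\end{proposition}

\begin{proof}
Applying Proposition \ref{P:int} to the intervals $[2^{-j},2^{1-j}]$, $j\ge1$, we get
\[
\E\int_0^1s^2\big(H_s^2+\Ric(v,v)\big)ds\le C\sum_j2^{-j}\le C .
\]
Together with Proposition \ref{P:int} on intervals away from zero, and Lemma \ref{L:track}, this shows that
\begin{equation}\label{term}
\E\big(|\xi|^2+\tr N\big)(\tau)\le C(d,\tau,\sup|a|)
\end{equation}
for every test pair with $s_0\in\{\frac12,1\}$ and $\tau\le T-1$ an integer.

For the first estimate take $s_0=\frac12$, $\tau=1$ and $\Omega=0$. Let $\chi(z)=\det(zI+A(\frac12))$, and let $b$ solve $\chi(\partial_s)b=1$ with $b(0)=\dots=b^{(d-1)}(0)=0$. Fix a smooth $\theta$ equal to one on $[0,\frac12]$ and to zero near $1$, and put $a=\chi(\partial_s)(\theta b)$. Then $a=1$ on $[0,\frac12]$, and $|a|+|a'|\le C$. Condition (iii) follows as before by integration by parts. Lemma \ref{L:var} and \eqref{term} give $-L\varphi(x,0)\le C$.

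For the second take $s_0=1$, $\tau=1+S$ with $S$ a positive integer, and $\Omega=-J_{\psi(1)}$. Condition (iii) consists of $\di d^2$ linear equations. So we can satisfy it, measurably in $\psi(1)$, with a function $a$ which vanishes on $[0,1]$, is on $[1,\tau]$ a combination of
\[
\sin\big(\pi j(s-1)/S\big),\qquad1\le j\le\di d^2+1,
\]
and has $\int a^2=1$. Then $\int a'^2\le CS^{-2}$. Since $\psi$ is a martingale, \eqref{norm} gives
\[
\E\int_1^\tau a^2\big(\tfrac12|\Omega|^2+\la\Omega,J_\psi\ra\big)ds=-\tfrac12\E|\psi(1)|^2\le-\tfrac12|\psi(x,0)|^2 .
\]
Lemma \ref{L:var} and \eqref{term} now yield $|\psi(x,0)|^2\le CS^{-2}+C(d,S)\omega^2$. We choose first $S$ large, then $T_0=S+2$, and finally $\omega_0$ small.
\end{proof}

\section{The Li-Yau inequality with coefficient one}\label{S:one}

To apply Proposition \ref{P:point} we need a class of solutions on which $\lambda$ and $\omega$ are a priori finite. We obtain it by smoothing vertically with the Cauchy kernel. For $r>0$ let
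\[
\mathcal S_rf(x)=\int_{\R^\di}k_r(z)f(e^{z\cdot Z}x)\,dz,\qquad k_r(z)=\prod_m\frac r{\pi(r^2+z_m^2)} .
\]
These operators commute with $P_t$, and $\mathcal S_r\mathcal S_r=\mathcal S_{2r}$. Let $\mathcal U_r$ be the set of solutions $\mathcal S_rP_tf+\delta$, with $0\le f\in C_0^\infty(\M)$ and $\delta>0$. They are regular, by \eqref{grad} applied to $f$ and $Z_mf$.

Let $\lambda(t,r)$, $\omega(t,r)$ and $y(t,r)$ be the least nonnegative numbers such that
\[
|\nV\ln u|\le\lambda(t,r),\qquad\nV^2\ln u\ge-\omega(t,r)^2,\qquad-L\ln u\le y(t,r)
\]
on $\M\times[t,\infty)$, for all $u\in\mathcal U_r$. Since $r|\nabla k_r|+r^2|\nabla^2k_r|\le Ck_r$, we have
\begin{equation}\label{apriori}
\lambda(t,r)+\omega(t,r)\le C/r .
\end{equation}

\begin{lemma}\label{L:one}
$\lambda(3t,r)+y(3t,r)\le C(\omega(t,r)+1/t)$.
\end{lemma}

\begin{proof}
We omit $r$. After scaling by $\ell=\lambda_0/\Lambda$, Proposition \ref{P:point} says the following. If $t'\ge t$, $\Lambda\ge\lambda(t')$ and $\Lambda\ge\lambda_0\omega(t)/\omega_0$, then
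\begin{equation}\label{halve}
\lambda(t'+T_0\lambda_0/\Lambda)\le\Lambda/2,\qquad y(t'+T_0\lambda_0/\Lambda)\le C\Lambda .
\end{equation}
Let $\Lambda_0=\lambda_0\omega(t)/\omega_0+T_0\lambda_0/t$. By \eqref{apriori}, $\lambda(t)\le2^j\Lambda_0$ for some $j$. We apply \eqref{halve} successively with $\Lambda=2^j\Lambda_0,\dots,2\Lambda_0,\Lambda_0$. The total time used is at most $2T_0\lambda_0/\Lambda_0\le2t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:two}
$\omega(3t,2r)^2\le4y(t,r)/t$.
\end{lemma}

\begin{proof}
Write $y=y(t,r)$. Let $u=\mathcal S_rU$ with $U\in\mathcal U_r$, and fix $x\in\M$ and $T\ge3t$. Fix also a unit vector $\zeta\in\R^\di$, and put $Z=\zeta\cdot Z$, $\varphi=\ln U(\cdot,T-s)$ and $B=\nH Z\varphi$. We start the diffusion attached to $U$ at the random point $e^{z\cdot Z}x$, where $z$ has density $k_r(z)U(e^{z\cdot Z}x,T)/u(x,T)$. Let $V(s)=-\E\,Z^2\varphi(X_s,s)$. By \eqref{system}, $V'=2\E|B|^2$. Moreover,
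\begin{equation}\label{mix}
-Z^2\ln u(x,T)=V(0)-\operatorname{Var}\big(Z\varphi(X_0,0)\big)\le V(0).
\end{equation}

By \eqref{law}, the law of $X_s$ is $e^\phi\mu$, where
\[
e^\phi=\varrho_s\,U(\cdot,T-s)/u(x,T),\qquad\varrho_s=\mathcal S_rp(x,\cdot,s).
\]
If $f_j$ approximates the Dirac mass at $x$, then $P_sf_j\to p(x,\cdot,s)$ in $L^1(\M)$. So $\varrho$ is an $L^1_{\rm loc}$ limit, and by hypoellipticity a locally smooth limit, of elements of $\mathcal U_r$. For $t\le s\le2t$ we conclude that $-L\phi\le2y$. With the cut-off $\eta$ of Section \ref{S:heat},
\[
\int\eta^2\Gamma(\phi)e^\phi=-\int\big(\eta^2L\phi+2\eta\Gamma(\eta,\phi)\big)e^\phi\le2y+\frac2R\Big(\int\eta^2\Gamma(\phi)e^\phi\Big)^{1/2}.
\]
Hence $\int\Gamma(\phi)e^\phi\le2y$.

By \eqref{torsion} and \eqref{norm}, $Z^2\varphi=2\operatorname{div}(J_\zeta B)$. Since $B$ is bounded, we may integrate by parts, and on $[t,2t]$ we find
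\[
V^2=\Big(2\int\la J_\zeta B,\nH\phi\ra e^\phi\Big)^2\le8y\,\E|B|^2=4yV' .
\]
If $V(0)>0$, then $V$ is positive and nondecreasing, and integration over $[t,2t]$ gives $V(0)\le V(t)\le4y/t$. In view of \eqref{mix}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
The two lemmas give $\omega(9t,2r)^2\le C(\omega(t,r)+1/t)/t$. Fix $t$ and $r$, and put $x_j=9^{-j}t\,\omega(9^{-j}t,2^{-j}r)$. Then
\[
x_j^2\le C_0(1+x_{j+1}),\qquad C_0=C_0(d),
\]
and $x_j\to0$ by \eqref{apriori}. If $x_{j+1}\le C_0+1$, then also $x_j\le C_0+1$. By backward induction, $\omega(t,r)\le(C_0+1)/t$. Lemma \ref{L:one} then gives $\lambda(t,r)+y(t,r)\le C/t$.

These bounds do not depend on $r$. Letting $r\to0$, we obtain them for $u=P_tf+\delta$, and then for the solutions of the introduction, as explained in Section \ref{S:LY}. This proves \eqref{vert}. It also proves \eqref{LYC}, since $-L\ln u=\Gamma(\ln u)-\partial_t\ln u$.
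\end{proof}

\section{A parabolic Harnack inequality and a sub-Laplacian comparison theorem}\label{S:har}

In the abstract setting, Theorem \ref{T:A} gives \eqref{har} for every $\alpha>1$. Thus the factor $1+3k/2$ in the exponent of the Harnack inequality of \cite{BG} can be replaced by any number greater than one. Under the assumptions of Theorem \ref{T:C} the factor disappears.

\begin{corollary}
Let $\M$ and $N=N(d)$ be as in Theorem \ref{T:C}. For $x,y\in\M$ and $0<s<t$,
\[
u(x,s)\le u(y,t)\Big(\frac ts\Big)^{N/2}\exp\Big(\frac{\dd(x,y)^2}{4(t-s)}\Big).
\]
Moreover, for every $x_0\in\M$, we have $L\,\dd(x_0,\cdot)^2\le2N$ in the sense of distributions.
\end{corollary}

\begin{proof}
The first assertion is \eqref{har} with $\alpha=1$, $A=N/2$ and $K=0$. For the second, \eqref{LYC} says that $L(-4t\ln p(x_0,\cdot,t))\le2N$, and we let $t\to0$ using \eqref{var}.
\end{proof}

For an individual Carnot group of step two, and for Sasakian manifolds, the comparison theorem is the differential form of the measure contraction properties of Badreddine and Rifford \cite{BR} and of Lee \cite{Lee}. See also \cite{BGKT}, where sharp constants are obtained under finer curvature assumptions. The corollary shows that a single constant serves for all these spaces of a given rank. By the proof of Theorem \ref{T:B}, no such comparison theorem follows from \eqref{cd} alone.

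\begin{thebibliography}{99}

\bibitem{BR} Z. Badreddine \& L. Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier \textbf{70} (2020).

\bibitem{BN} I. Bailleul \& J. Norris, \emph{Diffusion in small time in incomplete sub-Riemannian manifolds}, Anal. PDE \textbf{15} (2022).

\bibitem{BBBQ} D. Bakry, F. Baudoin, M. Bonnefont \& B. Qian, \emph{Subelliptic Li-Yau estimates on three dimensional model spaces}, in: Potential Theory and Stochastics in Albac (2009).

\bibitem{BG} F. Baudoin \& N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1101.3590.

\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada \& A. Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, arXiv:1706.08489.

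\bibitem{BY1} F. Baudoin \& G. Yang, \emph{Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations}, arXiv:2601.02035.

\bibitem{BY} F. Baudoin \& G. Yang, \emph{Li-Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem{Bis} J.-M. Bismut, \emph{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

\bibitem{GT} E. Grong \& A. Thalmaier, \emph{Stochastic completeness and gradient representations for sub-Riemannian manifolds}, Potential Anal. \textbf{51} (2019).

\bibitem{Le} R. L\'eandre, \emph{Majoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee}, Probab. Theory Related Fields \textbf{74} (1987); \emph{Minoration en temps petit de la densit\'e d'une diffusion d\'eg\'en\'er\'ee}, J. Funct. Anal. \textbf{74} (1987).

\bibitem{Lee} P. W. Y. Lee, \emph{Ricci curvature lower bounds on Sasakian manifolds}, arXiv:1511.09381.

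\bibitem{LY} P. Li \& S. T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MR} T. Mietton \& L. Rizzi, \emph{Branching geodesics in sub-Riemannian geometry}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem{Q} B. Qian, \emph{Differential Harnack inequalities and Perelman type entropy formulae for subelliptic operators}, arXiv:1307.2326.

\bibitem{RZ} L. Rizzi \& Y. Zhang, \emph{A two-step ideal sub-Riemannian structure with no measure contraction properties}, arXiv:2609.29698.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997).

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994).

\end{thebibliography}
\end{document}
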